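\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\OO{\mathcal{O}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\fa{\mathfrak{a}}
\def\fc{\mathfrak{c}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\length}{length}

\begin{document}
\title[Irreducible principal polarizations]{Irreducible principal polarizations on products of abelian varieties of arbitrary dimension over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a product of two non-isogenous simple abelian varieties, of any dimensions, to be isogenous to a variety with an irreducible principal polarization. It applies to all such products over a prime field, and to all ordinary ones over any finite field. Apart from the resultant obstruction of Serre and a parity condition, there are four local obstructions, and we list them explicitly. The criterion extends to any number of factors if no three of them meet at one prime.
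\end{abstract}

\maketitle

\section{Introduction}
Let $k=\FF_q$ be a finite field of characteristic $p$. A principal polarization is \emph{irreducible} if the polarized variety is not a nontrivial product over $k$. Jacobians have this property, so an isogeny class without an irreducible principal polarization contains no Jacobian. Serre observed that this is the case if the real Weil polynomial is a product of two factors with resultant $\pm1$~\cite[Theorem 2.4.1]{Ser}. Howe and Lauter found another obstruction for the product of an ordinary and a supersingular variety~\cite[Theorem 3.1]{HL}. These arguments are a standard source of upper bounds for the number of points on curves; see~\cite{HowS}.

Much less is known in the opposite direction. Howe studied when an isogeny class contains some principal polarization~\cite{How95,How96}. Irreducible ones are obtained by gluing polarizations on the factors~\cite{KL}. The case of two elliptic curves is settled in~\cite{HNR}, and Rybakov~\cite{Ry} gave sufficient conditions for the product of a geometrically simple surface and an elliptic curve. In this paper we find a condition that is necessary and sufficient, with no restriction on the dimensions.

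Let $A$ be a simple abelian variety with Frobenius endomorphism $F$. Put $\bar F=q/F$, $K=\QQ(F)$ and $K^+=\QQ(F+\bar F)$, and let $h\in\ZZ[x]$ be the minimal polynomial of $F+\bar F$. We say that $A$ is \emph{real} if $F=\bar F$. We consider pairwise non-isogenous simple varieties $A_1,\dots,A_n$, with polynomials $h_1,\dots,h_n$, under two standing assumptions:
\begin{itemize}
\item each $A_i$ is real or has a commutative endomorphism algebra;
\item $q=p$, or at most one of the $A_i$ is not ordinary.
\end{itemize}
Both hold automatically if $q=p$ or if all the $A_i$ are ordinary~\cite{Wa}.

Let $\m\subset\ZZ[x]$ be a maximal ideal with residue field $\kappa$ of characteristic $\ell$. \emph{If $q\neq p$, the ideal $(p,x)$ is always excluded}; it contains at most one $h_i$. We call $\m$ \emph{split}, \emph{ramified} or \emph{inert} if $t^2-xt+q$ has respectively two, one or no distinct roots in $\kappa$. Denote by $R^+\subset R$ the completions of $\ZZ[F+\bar F]\subset\ZZ[F,\bar F]$ at $\m$, and put $K_\m^+=R^+\otimes\QQ$, $K_\m=R\otimes\QQ$. Let
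\[\chi_\m:(K^+_\m)^*\to\{\pm1\}\]
be the product of the norm residue characters of $K/K^+$ at the places over $\m$. It is trivial if $A$ is real or $h\notin\m$.

A polarization on $A$ has a sign at each $\m$. The possible products of these signs form a set $\Omega(A)\subset\{\pm1\}$, defined in Section~\ref{signs}. It has exactly one element if $A$ is ordinary, if $A$ is real, or if $q=p$. For ordinary $A$ this element is computed from $h$ in Remark~\ref{omega}.

Suppose that $\m$ is ramified and $h\in\m$. Let $\eps$ be a value of $\chi_\m$, and put $\nu=\length R/(F-\bar F)R$. If $A$ is real, we call the pair $(A,\eps)$ \emph{scalar} at $\m$. Otherwise we call it
\begin{itemize}
\item \emph{scalar}, if $K_\m/K_\m^+$ is an unramified extension of fields, and either $R^+$ is regular and $\eps=1$, or the tangent cone of $h$ at $\m$ is an irreducible quadratic form and $\eps=-1$;
\item \emph{rigid}, if $R$ is regular, or if $\nu=2$ and $\eps=-1$;
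\item \emph{tame}, if $\ell\neq2$, $R^+$ is regular, and $K_\m/K_\m^+$ is ramified.
\end{itemize}

Now let $\m$ contain $h_i$ and $h_j$, where $i\neq j$. Let $\eps_i,\eps_j$ be values of the corresponding characters $\chi_{i,\m},\chi_{j,\m}$. Write $(h_i\cdot h_j)$ for the length of $\ZZ[x]_\m/(h_i,h_j)$. We say that $\m$ is \emph{obstructed} for these signs if one of the following holds, possibly after exchanging $i$ and $j$:
\begin{itemize}
\item[(a)] $\m$ is inert, $\eps_i=\eps_j=1$, and $(h_i\cdot h_j)=1$;
\item[(b)] $\m$ is inert, $\eps_i=\eps_j=1$, $(h_i\cdot h_j)=3$, $h_j\notin\m^2$, and $h_i\equiv ch_j^2\bmod\m^3$ for some $c\notin\m$;
\item[(c)] $\m$ is ramified, $(A_i,\eps_i)$ is scalar, and $(A_j,\eps_j)$ is rigid;
\item[(d)] $\m$ is ramified, both pairs are tame, at least one is rigid, and $\eps_i\eps_j\neq\chi_{i,\m}(h_j)\chi_{j,\m}(h_i)$.
\end{itemize}
In cases (a) and (b) the curve $h_ih_j=0$ has a simple singularity of type $A_1$ and $E_7$ respectively. The following theorem is our main result.

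\begin{thm}\label{main}
Assume that no maximal ideal contains three of the $h_i$ {\rm(}this is automatic for $n=2${\rm)}. Then $A_1\times\dots\times A_n$ is isogenous to a variety with an irreducible principal polarization if and only if there are signs $\eps_i(\m)$, almost all equal to $1$, such that:
\begin{enumerate}
\item $\eps_i(\m)$ is a value of $\chi_{i,\m}$, and $\prod_\m\eps_i(\m)\in\Omega(A_i)$ for every $i$;
\item $\prod_i\eps_i(\m)=1$ for every inert $\m$;
\item the graph on $\{1,\dots,n\}$, in which $i$ and $j$ are joined when some unobstructed ideal contains $h_i$ and $h_j$, is connected.
\end{enumerate}
\end{thm}

This is a finite test. By (1) and (2), a sign $\eps_i(\m)$ can equal $-1$ only at the finitely many ideals that contain $h_i$ together with either $x^2-4q$ or another $h_j$. When the test fails, the isogeny class contains no Jacobian.

Under a mild hypothesis on each factor, Serre's obstruction is the only one, however many factors meet at a prime.

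\begin{thm}\label{generic}
Assume that for every $i$ there is a ramified ideal $\m_i$ such that $\chi_{i,\m_i}$ is nontrivial and $h_j\notin\m_i$ for $j\neq i$. Then $A_1\times\dots\times A_n$ is isogenous to a variety with an irreducible principal polarization if and only if $h_1\cdots h_n$ is not a product of two nonconstant monic polynomials with resultant $\pm1$.
\end{thm}

The hypothesis holds for $A_i$ if some prime, dividing neither $q$ nor the resultant of $h_i$ with any other $h_j$, occurs to an odd power in the integer $h_i(2\sqrt q)h_i(-2\sqrt q)$.

We do not treat repeated factors, or gluing along local-local group schemes when $q\neq p$. Nor do we decide which of the polarizations obtained come from curves.

\section{Preliminaries}
\subsection{Signs of polarizations}\label{signs}
Let $\Lambda$ be the completion of $\ZZ[x]$ at $\m$. It is a regular local ring of dimension two, whose maximal ideal we also denote by $\m$. Put
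\[\Lambda'=\Lambda[t]/(t^2-xt+q),\quad \bar t=x-t,\quad y=t-\bar t,\quad z=y^2=x^2-4q.\]

For an abelian variety $X$ we define a $\Lambda'$-module $V_\m(X)$, on which $t$ acts as Frobenius. If $\ell\neq p$, it is the $\m$-part of the rational Tate module. If $\ell=p=q$, it is the $\m$-part of the rational covariant Dieudonn\'e module. If $\ell=p\neq q$, then $\m$ is split, and the $\m$-part of $X[p^\infty]$ is the product of an \'etale group and the Cartier dual of an \'etale group. In this case we take the rational Tate module of the first \'etale group plus the dual of that of the second.

Fix isomorphisms $\ZZ_\ell(1)\cong\ZZ_\ell$ for $\ell\neq p$. A polarization gives a nondegenerate alternating $\QQ_\ell$-valued form on $V_\m(X)$ with $\la ru,v\ra=\la u,\bar rv\ra$ for $r\in\Lambda'$. We call a module with such a form a \emph{space}. A \emph{lattice} is a $\Lambda'$-stable $\ZZ_\ell$-lattice of full rank. A submodule is \emph{integral} if the form takes values in $\ZZ_\ell$ on it.

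We use the standard dictionary between lattices and isogenies \cite{Wa}, \cite[\S23]{Mum}. Choose a lattice in every $V_\m(X)$, equal to the given one for almost all $\m$. If $q\neq p$, choose also a Dieudonn\'e lattice for the local-local part of $X[p^\infty]$. These data define a variety $J$ isogenous to $X$. The polarization of $X$ induces a principal polarization of $J$ if and only if all the lattices are self-dual. An element of $\End(X)\otimes\QQ$ is an endomorphism of $J$ if and only if it preserves all of them.

Let $A$ be simple with endomorphism algebra $K$. Then $R^+=\Lambda/(h)$ and $R=\Lambda'/(h)$. For a polarization $L$, the space $V_\m(A)$ is isomorphic to
\[V_\alpha=K_\m,\qquad\la u,v\ra=\tr_{K_\m/\QQ_\ell}\frac{\alpha u\bar v}{y\,h'(x)},\]
where $\alpha\in(K_\m^+)^*$ is unique up to norms. The \emph{sign} of $V_\alpha$ is $\chi_\m(\alpha)$, and we also denote it by $\eps_\m(L)$. Almost all the signs of $L$ are $1$, by Lemma~\ref{maximal} below.

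Define $\Omega(A)$ to be the set of products $\prod_\m\eps_\m(L)$, where $L$ runs over the polarizations on varieties isogenous to $A$. If $q\neq p$, we use only those $L$ whose kernel has no local-local part. If $A$ is real, all signs are $1$ by definition, and $\Omega(A)=\{1\}$. In this case $A$ is isogenous to a principally polarized variety~\cite[Theorem 1.1]{How96}.

\begin{lemma}\label{global}
Let $A$ be simple with endomorphism algebra $K$, and let $L$ be a polarization on $A$. Replace finitely many of its spaces $V_\m(A)$ by other spaces $V_\alpha$, without changing the product of the signs. Then the new family comes from a polarization $L'$ on $A$. If $q\neq p$, one can choose $L'$ so that $L$ and $L'$ give isometric forms on the local-local isocrystal.
\end{lemma}
\begin{proof}
The required changes form a family of local classes modulo norms, and the product of their norm residue symbols is $1$. Hence there is a totally positive $a\in K^+$ that has these classes and is a norm at all other places~\cite[71:19a]{OM}. After multiplying $a$ by the square of an integer, we can take $L'=L\circ a$.
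\end{proof}

\begin{rem}\label{omega}
Two polarizations on $A$ differ by a totally positive element of $K^+$. Suppose that $A$ is ordinary or $q=p$. Then no finite place has been left out, so $\Omega(A)=\{\omega\}$ by the product formula. Any one polarization determines $\omega$.

For ordinary $A$ there is a formula. Choose a $p$-adic valuation on the algebraic numbers in $\mathbb C$, and let $\Psi$ be the set of embeddings $\psi:K\to\mathbb C$ for which $\psi(F)$ is not a unit. By~\cite[Section 4]{How95}, with a suitable choice of the isomorphisms $\ZZ_\ell(1)\cong\ZZ_\ell$, the Weil pairings of a polarization come from a form $\tr(\xi u\bar v)$ with $\psi(\xi)/\sqrt{-1}>0$ for all $\psi\in\Psi$. Therefore $\omega$ is the sign of
\[\prod_{\psi\in\Psi}\sqrt{-1}\;\psi\bigl((F-\bar F)h'(F+\bar F)\bigr).\]
For a surface this is the sign of $\prod_\Psi\psi(F-\bar F)$, and the last product is congruent to $h(0)$. So if $p$ is odd and $N_{K/\QQ}(F-\bar F)=s^2$ with $s$ a positive integer, then $\omega=1$ if and only if $s\equiv h(0)\bmod p$. Compare~\cite[Proposition 11.5]{How95}.
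\end{rem}

\subsection{Self-dual lattices}
From now until Section~\ref{S4} the ideal $\m$ is fixed. For a place $v$ of $K^+$ over $\m$, let $\kappa_v$ be the residue field and $f_v=[\kappa_v:\kappa]$. The next lemma is a local form of the parity obstruction of~\cite{How95,How96}.

\begin{lemma}\label{maximal}
If $\m$ is split or ramified, every maximal integral lattice is self-dual. If $\m$ is inert, a maximal integral lattice in an orthogonal sum of spaces $V_\alpha$ is self-dual if and only if the product of their signs is $1$.
\end{lemma}
\begin{proof}
Let $M$ be a maximal integral lattice. Then $D=M^\vee/M$ has no nonzero isotropic submodule, so it is an orthogonal sum of simple modules. If $\m$ is split, every simple module is isotropic, because the involution exchanges the two primitive idempotents of $\Lambda'$. The same holds if $\m$ is ramified, because a simple module has the form $\Lambda u$, and $\la au,u\ra=0$ for $a\in\Lambda$. So $D=0$ in both cases.

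If $\m$ is inert, $D$ is an anisotropic hermitian space over a finite field, so its length is at most one. The parity of the length of $M^\vee/M$ is the same for all integral lattices. We may assume that $\alpha\in R^+$. For the lattice $R\subset V_\alpha$ this length is $\sum_vf_vv(\alpha)$. A place $v$ is inert in $K$ if $f_v$ is odd, and split otherwise. Hence
\begin{equation}\label{chi}
\chi_\m(\alpha)=(-1)^{\sum_vf_vv(\alpha)},
\end{equation}
and the lemma follows.
\end{proof}

\begin{lemma}\label{cyclic}
Let $I$ be a set of indices such that $h_i\in\m$ and $A_i$ is not real for all $i\in I$. Put $\alpha_i=\prod_{j\in I,\,j\neq i}h_j(x)^{-1}$. Then $\bigoplus_{i\in I}V_{\alpha_i}$ contains a self-dual lattice that is not preserved by the projector onto any nonempty proper set of summands.
\end{lemma}
\begin{proof}
Put $H=\prod_{i\in I}h_i$. The trace dual of the order $\Lambda'/(H)$ is generated by $1/(yH'(x))$, so this order is a self-dual lattice; compare~\cite[Sections 2--3]{HowV}. A projector preserving it is an idempotent of the local ring $\Lambda/(H)$.
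\end{proof}

We need two more facts about orders. Firstly, $R^+$ is self-dual for the form $\tr(ab/h'(x))$, so the dual of a fractional ideal $I$ is $(R^+:I)$. For $a\in K_\m^+$ define
\[\lambda[a]:\Lambda\to\QQ_\ell/\ZZ_\ell,\qquad b\mapsto\tr_{K^+_\m/\QQ_\ell}\bigl(ab/h'(x)\bigr).\]
If $I\subset R^+$ has finite index, then $a\mapsto\lambda[a]$ identifies $(R^+:I)/R^+$ with $\Hom(R^+/I,\QQ_\ell/\ZZ_\ell)$. Secondly, if a local order $S$ is not regular, its maximal ideal $\mathfrak n$ is not invertible. Hence $(S:\mathfrak n)=(\mathfrak n:\mathfrak n)$ is a ring.

\subsection{Types}
Assume that $\m$ is not split, and let $\m'$ be the maximal ideal of $\Lambda'$. Put $\fa=\m$ if $\m$ is inert, and $\fa=\Lambda$ if $\m$ is ramified. In the first case $\m'=\m\Lambda'$ and $y$ is a unit. In the second case $\m'=(\m,t-t_0)$ for some $t_0\in\Lambda$, and $y\in\m'$. A \emph{type} is an element of the $\kappa$-vector space
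\[\Hom(\fa/\fa\m,\QQ_\ell/\ZZ_\ell),\]
which has dimension two in the first case and one in the second.

For a vector $u$ of a space $V$ and $b\in\Lambda$, put $\lambda_u(b)=\la btu,u\ra\bmod\ZZ_\ell$. Then $\la(a+bt)u,u\ra\equiv\lambda_u(b)$ for all $a,b\in\Lambda$. So $\Lambda'u$ is integral if and only if $\lambda_u=0$. The coefficients of $t$ in the elements of $\m'^2$ form the ideal $\fa\m$. Thus $\m'u$ is integral if and only if $\lambda_u(\fa\m)=0$.

Let $M$ be a self-dual lattice, and put $\Sigma(M)=\{u:\m'u\subset M\}/M$. This module is dual to $M/\m'M$. For $m\in M$ we have
\begin{equation}\label{shift}
\lambda_{u+m}(b)=\lambda_u(b)+\la byu,m\ra.
\end{equation}
Since $\fa y\subset\m'$, the type $\Phi_M(u)=\lambda_u|_\fa$ is well defined for $u\in\Sigma(M)$. It satisfies $\Phi_M(cu)=c\bar c\,\Phi_M(u)$ for $c\in\Lambda'$. Denote by $T(V)$ the set of types $\Phi_M(u)$, where $M\subset V$ is self-dual and $0\neq u\in\Sigma(M)$.

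The proof of the next proposition uses the neighbour construction of Kneser~\cite{Kn}. A lattice in $V_1\oplus V_2$ is \emph{glued} if it is self-dual and is not a sum of lattices in $V_1$ and $V_2$.

\begin{prop}\label{types}
Assume that the spaces $V,V_1,V_2$ contain self-dual lattices.
\begin{enumerate}
\item A self-dual lattice $M\subset V$ is the only one if and only if $\Phi_M$ has no nontrivial zero.
\item A type $\tau\neq0$ lies in $T(V)$ if and only if $\lambda_u|_\fa=\tau$ for some $u\in V$.
\item The orthogonal sum $V_1\oplus V_2$ contains a glued lattice if and only if $T(V_1)\cap-T(V_2)\neq\emptyset$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\Phi_M(u)=0$ with $u\notin M$. We may assume that $\lambda_u=0$. This is automatic if $\m$ is ramified. If $\m$ is inert, then $\lambda_u$ is a functional on $\kappa$, and by~\eqref{shift} a change of the representative $u$ adds an arbitrary such functional. The lattice
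\[M(u)=(M+\Lambda'u)^\vee+\Lambda'u\]
is integral. It strictly contains $(M+\Lambda'u)^\vee$, which has colength one in $M$. So it is self-dual, and it differs from $M$. Conversely, let $M'\neq M$ be self-dual. Take $u\in M'$ generating a simple submodule of $(M+M')/M$. Then $\Phi_M(u)=0$.

(2) Let $\lambda_u|_\fa=\tau$. Then $\m'u$ is integral, so it lies in a maximal integral lattice $M$. This lattice is self-dual by Lemma~\ref{maximal}. Since $\lambda_u\neq0$, we have $u\notin M$. The other implication is trivial.

(3) Let $\Phi_{M_1}(u_1)+\Phi_{M_2}(u_2)=0$ with $u_i\notin M_i$. Put $M=M_1\oplus M_2$ and $u=u_1+u_2$. The image of $M(u)$ in $\Sigma(M)$ is the line through $u$, which does not contain $u_1$. So $M(u)$ is glued.

Conversely, let $M$ be glued, and put $N_i=M\cap V_i$. The projection of $M$ to $V_i$ is $N_i^\vee$, and $M$ defines an anti-isometry between the nonzero modules $N_i^\vee/N_i$. Choose a self-dual lattice $M_1\supset N_1$. It corresponds to a self-dual lattice $M_2\supset N_2$. Take $u_1\in N_1^\vee$ generating a simple submodule of $N_1^\vee/M_1$, and $u_2\in V_2$ with $u_1+u_2\in M$. Then $0\neq u_i\in\Sigma(M_i)$ and $\lambda_{u_1}+\lambda_{u_2}=0$.
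\end{proof}

\section{Gluing of two polarizations at one prime}\label{S3}
In this section we compute the sets of types. Assume that $\m$ is not split and contains $h$.

If $A$ is real, then $t$ is self-adjoint, so $\lambda_u=0$ for all $u$. Thus $T(V_\m(A))=\{0\}$ for every polarization, and we put $T_A(1)=\{0\}$.

If $A$ is not real, let $T_A(\eps)$ be the union of the sets $T(V_\alpha)$ with $\chi_\m(\alpha)=\eps$. In the inert case we consider only $\eps=1$. For $u\in V_\alpha$ we have $\lambda_u=\lambda[\alpha u\bar u]$. The set
\[C_\tau=\{a\in K_\m^+:\lambda[a]|_\fa=\tau\}\]
is open, so in Proposition~\ref{types}(2) we may take $u$ invertible. Therefore, for $\tau\neq0$,
\begin{equation}\label{coset}
\tau\in T_A(\eps)\iff\chi_\m(a)=\eps\text{ for some invertible }a\in C_\tau.
\end{equation}

\subsection{Inert primes}
An element $s\in\m\setminus\m^2$ is called \emph{smooth}, and the line it spans in $\m/\m^2$ is its \emph{direction}. A nonzero type vanishes on exactly one direction. The set $T_A(1)$ is stable under $\kappa^*$, since every element of $\kappa$ is a norm. So it contains either all the nonzero types of a given direction, or none. In the first case we call the direction \emph{available}.

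\begin{prop}\label{inert}
Let $\m$ be inert. Then $0\in T_A(1)$ if and only if $h\in\m^2$. The direction of a smooth element $s$ is available, except in exactly two cases:
\begin{enumerate}
\item $(s\cdot h)=1$;
\item $(s\cdot h)=3$, and $h\equiv cs^2\bmod\m^3$ for a unit $c$.
\end{enumerate}
\end{prop}
\begin{proof}
If $h\notin\m^2$, then $R$ is a discrete valuation ring. So $V_\alpha$ has at most one self-dual lattice, and $0\notin T_A(1)$. If $h\in\m^2$, take $\sigma\in(R^+:\m)\setminus R^+$. Then $\sigma^2\in(R^+:\m)$, so $\Phi_R(\sigma)=0$ in the space with $\alpha=1$.

In case (1) the element $h$ is smooth and has another direction. Every $\lambda_u$ vanishes on $h\Lambda$, so the direction of $s$ is not available.

Conditions (1) and (2) depend only on the direction of $s$. We may therefore choose generators $s,w$ of $\m$ that do not divide $h$, and assume that $m=(s\cdot h)\geq2$. Let $C\in\Lambda$ be any element prime to $h$ such that $w^2C\equiv h\bmod s$. Put $a=C/s\in K_\m^+$. Then $sa$ and $w^2a$ lie in $R^+$. On the other hand $wa\notin R^+$, because $wC$ has order $m-1$ in $\Lambda/(s)$ and so does not lie in $(s,h)$. Thus $\lambda[a]|_\m$ is a nonzero type with the direction of $s$. By~\eqref{chi} and~\eqref{coset}, this direction is available if we can choose $s$ and $C$ so that
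\begin{equation}\label{parity}
(C\cdot h)\equiv m\bmod2.
\end{equation}

Write $h=sD+ew^m$ with a unit $e$. If $m$ is even, take $C=ew^{m-2}$.

If $h$ has a smooth factor $s_0$, then smooth elements with the direction of $s_0$ have intersection numbers of both parities with $h$. To see this, complete $s_0$ to a system of parameters $s_0,w_0$, and take $s_0+w_0^r$ with $r$ large. So we may assume that $m$ is odd and that $h$ has no smooth factor with the direction of $s$. Recall also that a simple linear factor of the tangent cone lifts to a smooth factor of $h$.

Suppose that $m\geq5$, and let $j$ be the order of $D$ in $\Lambda/(s)$. We claim that $j\geq3$. Otherwise write $D=dw^j+sD_1$ with a unit $d$, and put $s'=s+(e/d)w^{m-j}$. Then $h=dw^js'+s^2D_1$. Hence $(s'\cdot h)\geq2(m-j)>m$, and $j$ is unchanged. Iterating, we obtain a smooth factor of $h$ with the direction of $s$, which was excluded. Now take $C=s+ew^{m-2}$. In $\Lambda/(C)$ the element $sD$ has order at least $m+1$. So $(C\cdot h)=m$, and~\eqref{parity} holds.

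Suppose that $m=3$ and $h\in\m^3$. Up to a unit, $C$ can be any smooth element prime to $h$ whose direction is not that of $s$. If one of these directions is not a factor of the cubic tangent cone, we get $(C\cdot h)=3$. Otherwise the cone has at least two distinct linear factors, and one of them is simple. It is not the direction of $s$, because $m=3$. In this direction both parities of $(C\cdot h)$ occur.

Finally, suppose that $m=3$ and $h\notin\m^3$. Then $s$ divides the tangent cone and is not a simple factor of it, so we are in case (2). Here $R^+$ is an ordinary cusp. There is one place $v$, with $f_v=1$, $v(w)=2$ and $v(s)=3$. The element $a=ew/s$ has valuation $-1$, and the elements of $(R^+:\m)$ are integral. So $\chi_\m=-1$ on $C_\tau=a+(R^+:\m)$, and the direction is not available.
\end{proof}

\subsection{Ramified primes}
In the next two propositions $\m$ is ramified, $A$ is not real, and $\eps$ is a value of $\chi_\m$.

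\begin{prop}\label{nonzero}
If $(A,\eps)$ is scalar, then $T_A(\eps)=\{0\}$. If it is tame, then the nonzero elements of $T_A(\eps)$ form one orbit under $(\kappa^*)^2$, and the two signs give the two orbits. In all other cases $T_A(\eps)$ contains every nonzero type.
\end{prop}
\begin{proof}
The sets $C_\tau$ with $\tau\neq0$ are the nontrivial cosets of $R^+$ in $(R^+:\m)$, and $(R^+:\m)/R^+\cong\kappa$. By~\eqref{coset} we have to find the values of $\chi_\m$ on them. We may assume that $\chi_\m$ is nontrivial.

Let $\OO$ be the normalization of $R^+$, let $\fc=(R^+:\OO)$, and let $\p\subset\OO$ be the prime of a place $v$. The module $(R^+:\p)=\p^{-1}\fc$ lies in $(R^+:\m)$ but not in $R^+$. So it contains an element $a\in C_\tau$. The components of $a$ at the other places can be replaced by arbitrary elements of $\fc$. If one of those places is not split in $K$, then $\chi_\m$ takes both values on $C_\tau$. Since $v$ was arbitrary, we may assume that $K_\m^+$ and $K_\m$ are fields. Write $\fc=\p^c$. Then $v(a)=c-1$ and $a(1+\p)\subset C_\tau$.

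Suppose that $K_\m/K_\m^+$ is ramified and $\ell=2$. Then $\chi_\m$ is nontrivial on $1+\p$, so both values occur.

Suppose that $K_\m/K_\m^+$ is ramified and $\ell\neq2$. On units, $\chi_\m$ is the quadratic character of $\kappa_v$. If $R^+$ is regular, then $C_\tau=a(1+\p)$, and we get the assertion for tame pairs. Let $R^+$ be singular, so that $C_\tau\subset\OO$. If $\kappa_v=\kappa$, then $C_\tau$ contains units with all residues, and both values occur. If $\kappa_v\neq\kappa$, consider the nonzero $\kappa$-linear map
\[\rho:\p^{c-1}/\p^c\to(R^+:\m)/R^+.\]
For any $b$ with $v(b)=c-1$, the quadratic form $r\mapsto\rho(br^2)$ on $\kappa_v$ is nondegenerate of rank at least two. So it represents every nonzero value, and $C_\tau$ meets $b(\OO^*)^2$. Again both values occur.

Suppose that $K_\m/K_\m^+$ is unramified. Then $\chi_\m=(-1)^v$. If $R^+$ is regular, then $v=-1$ on $C_\tau$. This is the first scalar case. If $c=1$, then $\m R^+=\p$, and $f_v=2$ because $R^+$ has embedding dimension two. These conditions say exactly that the tangent cone of $h$ is an irreducible quadratic form. Here $C_\tau\subset\OO\setminus R^+$ consists of units. This is the second scalar case.

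It remains to consider $c\geq2$. Then $\m R^+ +\p^2\neq\p$, since otherwise $\m R^+=\p$ by completeness. By duality, $(R^+:\m)\cap\p^{c-2}$ is strictly larger than $\p^{c-1}$. Take an element of it with valuation $c-2$, and add an element of $\p^{c-1}$ to move it into $C_\tau$. We see that $v$ takes both values $c-1$ and $c-2$ on $C_\tau$.
\end{proof}

\begin{prop}\label{zero}
We have $0\notin T_A(\eps)$ if and only if $(A,\eps)$ is rigid.
\end{prop}
\begin{proof}
If $R$ is regular, each $V_\alpha$ has only one self-dual lattice, and Proposition~\ref{types}(1) applies. Assume that $R$ is singular, and let $M\subset V_\alpha$ be self-dual. The map $\Phi_M$ is a quadratic form over $\kappa$, so it is isotropic if $\dim\Sigma(M)\geq3$.

If $\dim\Sigma(M)=1$, then $M=Rm$, and $\Sigma(M)$ is generated by $\sigma m$ for some $\sigma\in(R:\m')$. This ring also contains $\sigma\bar\sigma$. Hence
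\[\lambda_{\sigma m}(b)=\la b(t-t_0)\sigma\bar\sigma m,m\ra\equiv0.\]
In particular, the space with $\alpha=1$ has more than one self-dual lattice, and $0\in T_A(1)$.

The module $N=y^{-1}M/M$ has length $\nu$ and socle $\Sigma(M)$. It carries the perfect pairing $\la yu,v\ra\bmod\ZZ_\ell$. The restriction of this pairing to $\Sigma(M)$ gives the polar form of $\Phi_M$, and $\Sigma(M)\cap\m'N$ lies in its radical. Suppose that $\Phi_M$ is anisotropic. Then $\dim\Sigma(M)=2$. An anisotropic binary form over a finite field has a nondegenerate polar form, also in characteristic two. So $\m'N=0$ and $\nu=2$.

It remains to show that $0\notin T_A(-1)$ if $\nu=2$ and $\chi_\m$ is nontrivial. By Proposition~\ref{types}(1) it is enough to find, in each space of sign $-1$, one lattice $M$ with anisotropic $\Phi_M$. We have $\nu=(z\cdot h)=\sum_vf_vv(z)$. So for odd $\ell$ there are two possibilities:
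\begin{itemize}
\item[(i)] $v(z)=1$ for all $v$, and $\OO/z\OO$ is an \'etale quadratic $\kappa$-algebra;
\item[(ii)] there is one place, $f_v=1$, $v(z)=2$, and $K_\m/K_\m^+$ is unramified.
\end{itemize}
If $\ell=2$, then $z\in\m^2$, so $\nu=2$ forces $R^+$ to be regular. The discriminant $z$ of the non-maximal order $R$ over $R^+$ has valuation two, so (ii) holds. In both cases $y$ generates the radical of the maximal order $\OO'\subset K_\m$. Thus $\Sigma(M)=N$ for every self-dual $\OO'$-lattice $M$, and $\Phi_M$ is nondegenerate.

In case (i), both $y$ and the different of $K_\m/K_\m^+$ have odd valuation at each place. So there is an $\OO'$-lattice $M$ that is self-dual for all $\alpha\in\OO^*$, and these $\alpha$ represent all classes modulo norms. For $\alpha=1$ the form $\Phi_M$ is isotropic. Passing to $\alpha$ multiplies its discriminant by the norm of $\alpha$ from $\OO/z\OO$ to $\kappa$. This norm is a nonsquare if $\chi_\m(\alpha)=-1$, and then the form is anisotropic.

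In case (ii), the space is determined by its sign, and exactly one of the two spaces has a self-dual $\OO'$-lattice $M$. The form $\Phi_M$ is a nonzero multiple of the norm form of $\OO'/y\OO'$ over $\kappa$, so it is anisotropic. Therefore the sign of this space is $-1$.
\end{proof}

\subsection{The local criterion}
\begin{thm}\label{local}
Let $\m$ contain $h_1$ and $h_2$. Let $\eps_1,\eps_2$ be values of $\chi_{1,\m},\chi_{2,\m}$, and assume that they are equal if $\m$ is inert. There exist spaces $V_1,V_2$ for $A_1,A_2$ with these signs and a glued lattice in $V_1\oplus V_2$ if and only if $\m$ is not obstructed. For a real factor one may use the space of any polarization.
\end{thm}
\begin{proof}
If $\m$ is split, apply Lemma~\ref{cyclic}. If $\m$ is inert and both signs are $-1$, then by Lemma~\ref{maximal} the sum has a self-dual lattice and the summands have none. In the remaining cases, by Proposition~\ref{types}(3), we have to decide when $T_{A_1}(\eps_1)\cap-T_{A_2}(\eps_2)$ is empty.

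Let $\m$ be inert. If both $h_1$ and $h_2$ lie in $\m^2$, the intersection contains $0$. Otherwise we may assume that $h_2$ is smooth. Then $T_{A_2}(1)$ consists of the nonzero types with the direction of $h_2$. By Proposition~\ref{inert}, the intersection is empty exactly in cases (a) and (b).

Let $\m$ be ramified. If neither pair is rigid, the intersection contains $0$. Let $(A_2,\eps_2)$ be rigid. Then $T_{A_2}(\eps_2)$ is a nonempty set of nonzero types. If $(A_1,\eps_1)$ is scalar, the intersection is empty, and this is case (c). Otherwise, by Proposition~\ref{nonzero}, it can be empty only when both pairs are tame. In that situation $\nu$ is odd for both factors, so rigidity does not depend on the sign. The intersection is then nonempty for exactly one value of $\eps_1\eps_2$. By Lemma~\ref{cyclic} this value is $\chi_{1,\m}(h_2)\chi_{2,\m}(h_1)$, which gives case (d).
\end{proof}

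\section{Irreducible principal polarizations}\label{S4}
We first illustrate Theorem~\ref{main}. In the three examples both factors are ordinary and are isogenous to principally polarized varieties, and the resultant is not $\pm1$. Nevertheless every principal polarization in the isogeny class of the product is reducible.

\begin{ex}\label{ex1}
Let $q$ be odd, and let $h_1=x^2-4q+1$. Then $(F-\bar F)^2=-1$, so no ramified ideal contains $h_1$, and $\omega=1$ by Remark~\ref{omega}. Let $A_2$ be a principally polarizable simple ordinary variety, of any dimension, such that the resultant of $h_1$ and $h_2$ is $\pm\ell$ for a prime $\ell\equiv3\bmod4$. There is only one common ideal, and it is inert. Conditions (1) and (2) force both signs at it to be $1$, and obstruction (a) applies. One can take $q=3$ and $h_2=x^2+4x+2$, with $\ell=7$.
\end{ex}

\begin{ex}
Let $q=331$, $h_1=x^2-1323$ and $h_2=x-36$. The resultant is $-27$, and the only common ideal is the inert ideal $(3,x)$. As in Example~\ref{ex1}, both signs must be $1$. Since $1323=27\cdot49$, obstruction (b) applies.
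\end{ex}

\begin{ex}
Let $q=233$, $h_1=x^2-16x-443$ and $h_2=x+14$. The resultant is $-23$. For $A_1$ we have $F+\bar F=8+13\sqrt3$ and $(F-\bar F)^2=-(13-8\sqrt3)^2$. So $\m=(23,x+14)$ is the only ramified ideal containing $h_1$, and the place over it is inert in $K$. Since $23\equiv h_1(0)\bmod233$, we have $\omega=1$. Hence $\eps_1(\m)=1$, and the first pair is scalar. The Weil polynomial of $A_2$ has discriminant $-32\cdot23$, so the second pair is rigid. Thus obstruction (c) applies.
\end{ex}

\begin{rem}
For two simple factors, the theorem of Howe and Lauter is the case of (c) in which one factor is real and the order $R$ of the other is regular. The last example shows that the same obstruction occurs without a supersingular factor.
\end{rem}

We now prove the theorems of the introduction. For $S\subset\{1,\dots,n\}$, let $e_S$ be the projector onto $\prod_{i\in S}A_i$. The factors are simple and pairwise non-isogenous. So a principally polarized variety $J$ in the isogeny class is reducible if and only if $e_S\in\End(J)$ for some nonempty proper subset $S$.

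\begin{proof}[Proof of Theorem~\ref{main}]
Let $J$ have an irreducible principal polarization. Replace each $A_i$ by the corresponding abelian subvariety of $J$. Let $L_i$ be the induced polarization, and put $\eps_i(\m)=\eps_\m(L_i)$. If $q\neq p$, the local-local part of $J[p^\infty]$ lies in a single factor, so no $\ker L_i$ has a local-local part. This gives (1). Condition (2) follows from Lemma~\ref{maximal}.

Let $S$ be a connected component of the graph in (3). If $\m$ contains $h_i$ and $h_j$ with $i\in S$ and $j\notin S$, then $\m$ is obstructed and contains no third polynomial. By Theorem~\ref{local}, the projector $e_S$ preserves the lattice of $J$ at $\m$. On all the other lattices it acts as $0$ or $1$. So $e_S\in\End(J)$, and the graph is connected.

Conversely, suppose that signs satisfying (1)--(3) are given. After replacing $A_i$ by an isogenous variety, choose a polarization $L_i$ as in the definition of $\Omega(A_i)$, with $\prod_\m\eps_\m(L_i)=\prod_\m\eps_i(\m)$. If $A_i$ is real, take $L_i$ principal. At every unobstructed common ideal, choose the two spaces given by Theorem~\ref{local}. At the other ideals choose any spaces with the prescribed signs, keeping those of $L_i$ almost everywhere. By Lemma~\ref{global} these spaces come from polarizations $L_i'$. If $q\neq p$, the local-local isocrystal still has a self-dual lattice.

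By (2) and Lemma~\ref{maximal}, every space $\bigoplus_iV_\m(A_i)$ contains a self-dual lattice. Take a glued lattice at each unobstructed common ideal, the given lattice at almost all ideals, and any self-dual lattice elsewhere. We obtain a principally polarized variety $J$. By (3), every projector $e_S$ with $S$ nonempty and proper fails to preserve one of the glued lattices. So the polarization is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
The condition is necessary by Serre's theorem. Suppose that it holds. Then the graph in which $i$ and $j$ are joined when $h_i$ and $h_j$ lie in a common maximal ideal is connected.

Some place over $\m_i$ is not split in $K$, and it divides $F-\bar F$. By~\cite[Theorem 1.1]{How96} we may therefore assume that each $A_i$ is principally polarized. At every ideal that contains at least two of the $h_i$, replace the spaces by those of Lemma~\ref{cyclic}, where $I$ is the set of all $i$ with $h_i\in\m$. If this changes the product of the signs for $A_i$, change also its sign at $\m_i$. The new space at $\m_i$ has a self-dual lattice by Lemma~\ref{maximal}.

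By Lemma~\ref{global} the new spaces come from polarizations. Take the lattices of Lemma~\ref{cyclic} at the common ideals, and self-dual lattices elsewhere. They define a principally polarized variety. It is irreducible because the graph is connected.
\end{proof}

\end{document}
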